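# Stability and Reconnection of Intersecting Vortex Planes in Four Spatial Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A four-dimensional superfluid can host two vortex planes that meet at a point, and simulations have indicated that equal-frequency double rotation stabilises them. In this paper, we analyse their stability exactly within Gross–Pitaevskii theory. For weak interactions in a hard-wall ball, we prove that the intersecting planes are the global ground state, unique up to symmetry, in an explicit frequency window. In a homogeneous superfluid, however, they are linearly unstable: we give a closed-form perturbation that lowers the energy by reconnecting the planes, and show that no other angular momentum sector is unstable. It follows that, in a sufficiently large ball, no choice of rotation frequencies makes them even metastable. With unequal frequencies they are never metastable.

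---

Quantised vortices govern how a superfluid responds to rotation. In four dimensions their cores are surfaces, and two such surfaces generically meet at isolated points. Whether these intersections survive is therefore a basic question of 4D vortex physics.

McCanna and Price [1] studied this question with the Gross–Pitaevskii equation (GPE). Using imaginary time evolution in a ball of about eight healing lengths in radius, they found that equal-frequency double rotation can stabilise two completely orthogonal vortex planes. Their later simulations found skewed and curved surfaces of lower energy at unequal frequencies [2], and of comparable or slightly lower energy at equal frequencies [3]. Real-time reconnections were simulated in Ref. [4].

The closest rigorous result is due to Liu and Zhao [5]. They proved that a solution on $\mathbb R^4$ which minimises the energy under all compactly supported changes, and has energy $O(R^2\ln R)$ in balls of radius $R$, is uniform or a single vortex plane. Their proof smooths out intersections by a finite deformation. It leaves room for the intersecting planes to be metastable, and they set linear stability aside as a separate question. The answer is not fixed by geometry alone. For a charged superfluid, an analogous solution was constructed in Ref. [6], and at critical coupling the intersecting planes do minimise the energy [7].

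In this paper, we settle this stability question for the GPE. We also strengthen the numerical finding of Ref. [1] to a proof of global minimality at weak interactions, and show that it cannot extend to large systems. Throughout, "stability" refers to the energy, which is what imaginary time evolution tests.

## I. Review of intersecting vortex planes

We write $z_j=r_je^{i\theta_j}$ for the complex coordinates in the two rotation planes, and set $r^2=r_1^2+r_2^2$ and $\Theta=\theta_1+\theta_2$. The doubly rotating GPE is

$$\Big[-\frac{\hbar^2}{2m}\nabla^2+g|\psi|^2-\Omega_1L_1-\Omega_2L_2\Big]\psi=\mu\psi .\tag{1}$$

For a state with one unit of angular momentum in each plane, the laboratory-frame chemical potential is $\bar\mu=\mu+\hbar\Omega_1+\hbar\Omega_2$. We measure energy in units of $\bar\mu$, length in units of $\hbar/\sqrt{2m\bar\mu}$ and density in units of $\bar\mu/g$. Then $L_j=-i\partial_{\theta_j}$, and Eq (1) makes the functional

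$$F[\psi]=\int|\nabla\psi|^2-|\psi|^2+\tfrac12|\psi|^4-\bar\psi\,\mathcal R\psi,\qquad \mathcal R=\sum_j\Omega_j(L_j-1),\tag{2}$$

stationary. At fixed particle number, $F$ is the rotating-frame energy up to a constant. In a hard-wall ball of radius $R$, we call a state a *ground state* if it minimises $F$ in $H^1_0$ at fixed particle number, and *metastable* if it is a local minimiser.

The intersecting planes of Ref. [1] are the smooth solutions $u=f(r_1,r_2)e^{i\Theta}$ with $f>0$ for $r_1r_2>0$. For any rotation frequencies, the profile obeys

$$\nabla^2f-Vf+f-f^3=0,\qquad V=r_1^{-2}+r_2^{-2}.\tag{3}$$

Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. In Appendix A we show that there is a unique such state $u^R=f^Re^{i\Theta}$ in every ball with $R>j_3\approx6.38$. The limit $R\downarrow j_3$ corresponds to weak interactions. As $R\to\infty$, $u^R$ converges locally to the unique such state $u$ on all of $\mathbb R^4$. Both profiles are at most one and are symmetric under $r_1\leftrightarrow r_2$.

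The same appendix gives the properties of $f$ that we need. Subscripts on functions denote derivatives with respect to $r_1$ and $r_2$, and $K$ denotes a constant that may change from line to line. We have $f=r_1r_2h$, where $h$ is a smooth positive function of $(r_1^2,r_2^2)$, and $f\to1$ as $r_1,r_2\to\infty$. Moreover, away from the planes,

$$0\le f_j<\frac f{r_j},\qquad h\le\frac{K}{(1+r_1)(1+r_2)},\qquad |f_{12}|+\frac{f_1f_2}{f}\le\frac K{(1+r)^3}.\tag{4}$$

## II. Perturbations and angular momentum sectors

We first consider the homogeneous superfluid without rotation. A perturbation $\varphi$ of $u$ changes the energy at second order by

$$Q(\varphi)=\mathrm{Re}\int\bar\varphi\,\mathcal L\varphi,\qquad \mathcal L\varphi=-\nabla^2\varphi+(2f^2-1)\varphi+u^2\bar\varphi .\tag{5}$$

As in the stability theory of the 2D vortex [8,9], we separate angular momenta and compare each sector with a symmetry mode. The form $Q$ is a sum over sectors $\pm\mathbf m\in\mathbb Z^2$, in which

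$$\varphi=e^{i\Theta}\big(Ae^{-i\mathbf m\cdot\boldsymbol\theta}+Be^{i\mathbf m\cdot\boldsymbol\theta}\big),$$

with $A$ and $B$ functions of $(r_1,r_2)$. Only the sector $\pm(1,1)$, where $\varphi=A+Be^{2i\Theta}$, contains perturbations that are nonzero at the origin. To leading order there, they turn the core $z_1z_2=0$ into the smooth surface $z_1z_2=\text{const}$ discussed in Ref. [3]. We call this the *reconnection sector*.

**Result 1.** *$Q(\varphi)\ge0$ for every $\varphi\in H^1(\mathbb R^4)$ with no component in the reconnection sector.*

To see this, note that a sector with $\mathbf m\neq0$ contributes at least $q_{\mathbf m}(|A|,|B|)$, where

$$q_{\mathbf m}(a,b)=\int|\nabla a|^2+|\nabla b|^2+\sum_j\frac{(1-m_j)^2a^2+(1+m_j)^2b^2}{r_j^2}+(2f^2-1)(a^2+b^2)-2f^2ab .\tag{6}$$

The sector $\varphi=Ae^{i\Theta}$ contributes at least $\frac12q_{\mathbf 0}(|A|,|A|)$. If the Euler–Lagrange equations of $q_{\mathbf m}$ have a positive solution $(a_*,b_*)$, integration by parts gives

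$$q_{\mathbf m}(a_*\alpha,b_*\beta)=\int a_*^2|\nabla\alpha|^2+b_*^2|\nabla\beta|^2+f^2a_*b_*(\alpha-\beta)^2\ge0 .$$

Here $\alpha$ and $\beta$ have compact support away from the planes. This is enough, because functions vanishing near a set of codimension two are dense in $H^1$.

Write $D_j^\pm=\partial_{r_j}\pm1/r_j$, so that $D_j^+f>0>D_j^-f$ by Eq (4). The symmetries of the GPE then supply positive solutions:

| $\mathbf m$ | Symmetry | $(a_*,b_*)$ |
|---|---|---|
| $(0,0)$ | global phase | $(f,\;f)$ |
| $(1,0)$ | translation of $z_1$ | $(D_1^+f,\;-D_1^-f)$ |
| $(0,1)$ | translation of $z_2$ | $(D_2^+f,\;-D_2^-f)$ |
| $(1,-1)$ | rotation $\delta z_1=z_2,\ \delta z_2=-z_1$ | $(r_2D_1^+f-r_1D_2^-f,\;r_1D_2^+f-r_2D_1^-f)$ |

Finally, if $|m_j|\ge2$, replacing $m_j$ by zero can only lower $q_{\mathbf m}$. This reduces every sector other than $\pm(1,1)$ to one in the table, and proves Result 1.

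## III. Reconnection in a homogeneous superfluid

No symmetry supplies a positive solution in the reconnection sector. We instead build a perturbation from second derivatives,

$$\varphi=4\left(\frac{\partial_{z_1}u\;\partial_{z_2}u}{u}-\partial_{\bar z_1}\partial_{\bar z_2}u\right).\tag{7}$$

**Result 2.** *The perturbation (7) has smooth, compactly supported truncations $\Phi_\rho$ in the reconnection sector such that*

$$\limsup_{\rho\to\infty}Q(\Phi_\rho)\le-4\pi^2 .$$

*The intersecting planes are therefore linearly unstable. The bottom of the spectrum of $\mathcal L$ is an isolated negative eigenvalue of real multiplicity two, and each of its eigenfunctions is nonzero at the intersection point.*

We derive the inequality here and treat the spectrum in Appendix B. It is convenient to define

$$C=f_{12},\qquad S=\frac{f_1}{r_2}+\frac{f_2}{r_1},\qquad T=\frac{f_1f_2}{f},\qquad \chi=C-T,\qquad G=f^2(C+3T).$$

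All of these are smooth on $\mathbb R^4$, because $f=r_1r_2h$ with $h>0$. Eq (7) splits as $\varphi=\varphi_0-\chi$, where

$$\varphi_0=4(\partial_{z_1}\partial_{z_2}-\partial_{\bar z_1}\partial_{\bar z_2})u=A_0+B_0e^{2i\Theta},$$

$$A_0=D_1^+D_2^+f=C+S+h,\qquad B_0=-D_1^-D_2^-f=-C+S-h .$$

For real $A$ and $B$, the two components of $\mathcal L(A+Be^{2i\Theta})$ are

$$\mathcal L_A=(-\nabla^2+2f^2-1)A+f^2B,\qquad \mathcal L_B=(-\nabla^2+4V+2f^2-1)B+f^2A .$$

We first evaluate these on $\varphi_0$. The derivatives $\partial_{z_j}$ and $\partial_{\bar z_j}$ commute with the Laplacian, so Eq (3) gives

$$-\nabla^2A_0=A_0-D_1^+D_2^+(f^3),\qquad(-\nabla^2+4V)B_0=B_0+D_1^-D_2^-(f^3).$$

By the product rule, $D_1^\pm D_2^\pm(f^3)=f^2(3C+6T\pm3S+h)$. Since $2A_0+B_0=C+3S+h$ and $2B_0+A_0=-C+3S-h$, the terms in $S$ and $h$ cancel, leaving

$$\mathcal L\varphi_0=-2G+2Ge^{2i\Theta}.\tag{8}$$

We next turn to $\chi$. With $p=\ln f$ we have $\chi=fp_{12}$ and $T=fp_1p_2$, while Eq (3) reads $\nabla^2p+|\nabla p|^2=V-1+f^2$. Differentiating once in each radius gives

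$$(\nabla^2+2\nabla p\cdot\nabla)\,p_{12}=(V-2p_{11}-2p_{22}+2f^2)\,p_{12}+4f^2p_1p_2 .$$

We multiply by $f$, and use Eq (3) together with $G=f^2(\chi+4T)$, to obtain

$$(-\nabla^2+2f^2-1)\chi=-G-2\Lambda\chi,\qquad\Lambda=V-p_{11}-p_{22}.\tag{9}$$

The equation for $p$ and the bounds (4) fix the sign of $\Lambda$:

$$\Lambda=1-f^2+|\nabla p|^2+\frac{p_1}{r_1}+\frac{p_2}{r_2}\ge0 .\tag{10}$$

We can now truncate. Let $\eta_\rho=\eta(r/\rho)$, where $\eta$ is smooth, takes values in $[0,1]$, equals one on $[0,1]$ and vanishes on $[2,\infty)$. We set

$$\Phi_\rho=\eta_{2\rho}\varphi_0-\eta_\rho\chi .$$

Any smooth $\phi$ obeys $Q(\eta_\rho\phi)=\int\eta_\rho^2\,\mathrm{Re}(\bar\phi\mathcal L\phi)+|\nabla\eta_\rho|^2|\phi|^2$. By Eq (4), both $\varphi_0$ and $\chi$ are bounded by $K(1+r_1)^{-1}(1+r_2)^{-1}$, so the terms containing gradients of the cutoffs are $O(\rho^{-2}\ln^2\rho)$. As $\eta_{2\rho}=1$ on the support of $\eta_\rho$, Eqs (8) and (9) give

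$$Q(\Phi_\rho)=\int\Big[-4\eta_{2\rho}^2\,G(C+h)+4\eta_\rho\,\chi G-\eta_\rho^2\,(\chi G+2\Lambda\chi^2)\Big]+o(1).$$

We discard the $\Lambda$ term using Eq (10). The remaining terms are absolutely integrable, because $C$, $\chi$ and $G$ are $O(r^{-3})$ and $h\le1/(r_1r_2)$. They combine into a perfect square, since $4C-3\chi=C+3T=G/f^2$:

$$\limsup_{\rho\to\infty}Q(\Phi_\rho)\le-\int\frac{G^2}{f^2}-4\int Gh .$$

The last integrand is a total derivative. The volume element is $4\pi^2r_1r_2\,\mathrm dr_1\mathrm dr_2$, and $4Gh\,r_1r_2=4f^3f_{12}+12f^2f_1f_2=(f^4)_{12}$. As $f$ vanishes on both planes,

$$4\int Gh=4\pi^2\lim_{\rho\to\infty}f(\rho,\rho)^4=4\pi^2 .$$

This proves the inequality in Result 2. No approximation to the density profile has been used.

## IV. Vortex planes in a rotating ball

We now return to the hard-wall ball of Ref. [1] and restore the rotation.

**Result 3.**

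*(a) Let $\Omega_1=\Omega_2=\omega/R^2$, where*

$$j_3^2-j_2^2<\omega<j_4^2-j_3^2\qquad(\text{approximately }14.33<\omega<16.88).\tag{11}$$

*There is an $R_1(\omega)>j_3$ such that, for $j_3<R<R_1(\omega)$, the ground states with the particle number of $u^R$ are exactly the states $u^R(Uz)$ with $U\in U(2)$. If instead $\omega$ lies outside the closure of this window, $u^R$ is not metastable for $R$ close to $j_3$.*

*(b) There is an $R_2$ such that, for $R>R_2$, the state $u^R$ is not metastable for any real $\Omega_1$ and $\Omega_2$.*

*(c) If $\Omega_1\ne\Omega_2$, then $u^R$ is not metastable for any $R>j_3$.*

Part (a) is proved in Appendix C. For the other parts, let $\mathcal L^R$ be the operator in Eq (5) built from $u^R$. Metastability requires

$$Q^R(\varphi)=\mathrm{Re}\int\bar\varphi\,(\mathcal L^R-\mathcal R)\varphi\ge0$$

for all $\varphi\in H_0^1$ orthogonal to $u^R$. Each perturbation below has $\mathbf m\ne0$, and so is orthogonal to $u^R$.

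For part (b), Result 2 provides a compactly supported $\Phi$ in the reconnection sector with $Q(\Phi)=-2\gamma\|\Phi\|^2$ and $\gamma>0$. In this sector the rotation term is at most $(|\Omega_1|+|\Omega_2|)\|\Phi\|^2$ in magnitude. As $u^R\to u$ locally, $Q^R(\Phi)<0$ for all large $R$, uniformly over $|\Omega_1|+|\Omega_2|\le\gamma$.

Faster rotation instead excites modes of high angular momentum, a mechanism familiar from 2D [10]. If $|\Omega_1|+|\Omega_2|>\gamma$, we may assume by symmetry that $|\Omega_1|>\gamma/2$. Let $n$ be the integer with the sign of $\Omega_1$ and $|n|=\lceil4/\gamma\rceil$. We take

$$\varphi=a(r_1/R,\,r_2/R)\,e^{i(\Theta+n\theta_1)},$$

where $a$ is a fixed bump function supported in $(\frac14,\frac12)^2$. The term containing $\bar\varphi^2$ vanishes on angular integration. Since $f^R\le1$ and $\Omega_1n\ge2$,

$$Q^R(\varphi)\le\big(KR^{-2}+1-2\big)\|\varphi\|^2,$$

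with $K$ independent of $R$ and of the frequencies. This is negative for large $R$, which completes part (b).

For part (c), let $J$ be the derivative of $u^R$ along the rotation $\delta z_1=z_2$, $\delta z_2=-z_1$. It vanishes on the wall and satisfies $\mathcal L^RJ=0$. Explicitly, $J=Ae^{2i\theta_2}+Be^{2i\theta_1}$ with

$$A=\tfrac12(r_2D_1^+-r_1D_2^-)f^R,\qquad B(r_1,r_2)=-A(r_2,r_1).$$

It is nonzero, being proportional to $z_2^2-z_1^2$ at leading order near the origin. Setting $J'=Ae^{2i\theta_2}-Be^{2i\theta_1}$, we find $(\mathcal L^R-\mathcal R)J=(\Omega_1-\Omega_2)J'$. Because $\|A\|=\|B\|$, the functions $J$ and $J'$ are orthogonal, and so

$$Q^R(J+\epsilon J')=2\epsilon\,(\Omega_1-\Omega_2)\|J'\|^2+O(\epsilon^2).$$

This is negative for small $\epsilon$ of the appropriate sign. The skewing found numerically in Ref. [2] thus reflects an instability present at any frequency difference, however small.

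## V. Discussion and Conclusions

We have shown that equal-frequency double rotation can make two intersecting vortex planes the exact global ground state of a 4D superfluid, and that this stabilisation is a finite-size effect. In a homogeneous superfluid the planes are unstable to an infinitesimal reconnection, and are stable in every other sector. This goes beyond the failure of global minimality proved in Ref. [5], as it shows that no energy barrier protects the intersection. It also distinguishes neutral superfluids from critically coupled charged ones [7].

Three questions remain open. Firstly, our thresholds $R_1$ and $R_2$ are not explicit, so we do not determine on which side of the instability the system simulated in Ref. [1] lies. Secondly, we have not counted the negative eigenvalues within the reconnection sector. Thirdly, a negative eigenvalue implies exponential growth under linearised imaginary time evolution, but does not by itself decide the conservative real-time dynamics.

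## Appendix A: The density profile

### 1. Existence and uniqueness

Solutions of the GPE are real analytic, so the angular dependence of $u$ forces $f=r_1r_2h$ with $h$ smooth in $(r_1^2,r_2^2)$. If we regard $r_1$ and $r_2$ as the radii in $\mathbb R^4\times\mathbb R^4$, Eq (3) becomes

$$\nabla_8^2h+(1-r_1^2r_2^2h^2)h=0 .$$

By the strong maximum principle, a nonzero solution $h\ge0$ is strictly positive.

In a ball, the lowest eigenvalue of $-\nabla^2$ on states $fe^{i\Theta}$ is $j_3^2/R^2$. For $R>j_3$, the minimum of $F$ over such states is therefore negative. Replacing $f$ by $\min(|f|,1)$ does not raise $F$, so we obtain a solution with $0<f^R\le1$ off the planes. Brezis and Oswald [11] showed that the Dirichlet problem $-\nabla^2h=\mathsf f(x,h)$ has at most one positive solution when $\mathsf f/h$ is strictly decreasing in $h$ for almost every $x$. Hence $f^R$ is unique, and so symmetric.

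For the whole space we use a comparison argument in the spirit of Refs. [11,12]. Let $f$ be a positive solution on $\mathbb R^4$. Let $\tilde f=r_1r_2\tilde h\ge0$, with $\tilde h$ smooth, be a subsolution, meaning that the left side of Eq (3) is nonnegative. Then $y=\tilde f/f$ is smooth and obeys

$$\nabla\cdot(f^2\nabla y)\ge f^4y(y^2-1).$$

Put $\zeta=\max(y-1,0)$ and multiply by $\zeta\eta^4$, where $\eta$ is a cutoff. Since $y(y^2-1)\ge\zeta^3$ wherever $\zeta>0$, integration by parts gives

$$\int f^4\zeta^4\eta^4\le4\int f^2\zeta^2\eta^2|\nabla\eta|^2,\qquad\text{and hence}\qquad\int f^4\zeta^4\eta^4\le16\int|\nabla\eta|^4 .$$

If $\eta$ falls linearly in $\ln r$ between $\rho$ and $\rho^2$, the last integral is $2\pi^2/\ln^3\rho\to0$. Thus $\tilde f\le f$. In particular, there is at most one positive solution on $\mathbb R^4$.

The same argument with $\eta=1$ shows that $f^{R'}\le f^R$ for $R'<R$. By elliptic estimates, $u^R$ therefore converges smoothly on compact sets to a solution $u$ with $0<f\le1$ off the planes, and $\nabla u$ is bounded. The bound on $h$ in Eq (4) follows from $f\le\min(1,Kr_1,Kr_2)$ and smoothness at the origin.

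### 2. Monotonicity and decay

Let $s=r_1^2$, $t=r_2^2$ and $P=st+4(s+t)+32$. For $\tilde h=P^{-1/2}$, direct differentiation gives

$$\nabla_8^2\tilde h+(1-st\tilde h^2)\tilde h=3P^{-5/2}\big[s(t+4)^2+t(s+4)^2\big]\ge0 .$$

Hence $f^2\ge st/P\ge(1+4V+8V^2)^{-1}$, which shows that $f\to1$ as $r_1,r_2\to\infty$. It also gives

$$W\equiv V+3f^2-1\ge V-1+\frac{3}{1+4V+8V^2}=\frac{(2V-1)^2(2V+1)+1-V}{1+4V+8V^2}.$$

The last form is positive for $0\le V\le1$, while the middle form is positive for $V\ge1$ and diverges as $V\to\infty$. Therefore $W\ge c$ for some constant $c>0$.

Consequently $-\nabla^2+W+W'$, with $W'\ge0$, obeys the maximum principle for bounded functions on any region $\{r_1>a,\ r_2>0\}$ with $a\ge0$. Indeed, adding $\epsilon(r^2+8/c)$ to a bounded supersolution gives a supersolution that grows at infinity, and this cannot have a negative interior minimum.

Differentiating Eq (3) gives

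$$\Big(-\nabla^2+W+\frac1{r_1^2}\Big)f_1=\frac{2f}{r_1^3},\qquad\Big(-\nabla^2+W+\frac3{r_1^2}\Big)\Big(\frac f{r_1}-f_1\Big)=\frac{2f^3}{r_1}.$$

Both $f_1$ and $f/r_1-f_1$ are bounded, and are nonnegative on the planes. They are therefore nonnegative everywhere, and strictly positive off the planes because the sources are positive.

For $r_1\ge4/\sqrt c$, the first operator maps $r_1^{-3}$ to at least $\frac c2r_1^{-3}$. Comparison then gives $f_1\le Kr_1^{-3}$. For $r_1>0$, the smooth function $Y=f_1e^{i\theta_2}$ satisfies

$$(-\nabla^2+2r_1^{-2}+3f^2-1)Y=2fe^{i\theta_2}r_1^{-3}.$$

The interior gradient estimate on unit balls gives $|\nabla Y|\le Kr_1^{-3}$ for $r_1\ge2$. This bounds both $|f_{12}|$ and $f_1/r_2\ge f_1f_2/f$. Exchanging the two planes completes the proof of Eq (4).

## Appendix B: The lowest mode

By Result 1, the negative spectrum of $\mathcal L$ belongs to the reconnection sector. There, writing $q=q_{(1,1)}$,

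$$Q(A+Be^{2i\Theta})=q(\mathrm{Re}A,-\mathrm{Re}B)+q(\mathrm{Im}A,\mathrm{Im}B).$$

Comparing $q$ with the nonnegative forms $q_{(1,0)}$ and $q_{(0,1)}$ shows that $q(a,b)\ge-\int a^2/r_j^2$ for either $j$.

We cover $\mathbb R^4$ by $\{r<2\}$ and the two regions $\{r>1,\ r_j>r/2\}$. We choose a subordinate partition $\sum_k\zeta_k^2=1$, depending only on the radii, with $|\nabla\zeta_k|\le K/(1+r)$. Then

$$q(a,b)=\sum_k\Big[q(\zeta_ka,\zeta_kb)-\int|\nabla\zeta_k|^2(a^2+b^2)\Big]\ge-K\int\frac{a^2+b^2}{1+r^2}.$$

Multiplication by $(1+r^2)^{-1}$ is compact from $H^1$ to $L^2$, so the negative spectrum is discrete. It is nonempty by Section III.

If $(a,b)$ is a lowest eigenfunction of $q$, then so is $(|a|,|b|)$. The coupling prevents $a$ from vanishing identically, and the strong maximum principle gives $|a|>0$ throughout $\mathbb R^4$. Two independent eigenfunctions could be combined to make $a(0)=0$, so the lowest eigenvalue of $q$ is simple. The two copies of $q$ give the real multiplicity two in Result 2. Since $Be^{2i\Theta}$ vanishes at the origin, every lowest eigenfunction of $\mathcal L$ is nonzero there.

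## Appendix C: Ground states at weak interactions

We use a Lyapunov–Schmidt reduction, which makes rigorous the usual weak-interaction treatment of rotating condensates [13]. Rescaling to the unit ball and multiplying $\psi$ by $R$ gives

$$F=\langle\psi,H\psi\rangle+\tfrac12\|\psi\|_4^4,\qquad H=-\nabla^2-R^2-\omega(L_1+L_2-2).$$

On spherical harmonics of degree $\ell$, the largest value of $L_1+L_2$ is $\ell$, and it is attained exactly on the holomorphic polynomials. For $\omega>0$, the lowest eigenvalue of $H$ in degree $\ell$ is therefore $j_{\ell+1}^2-R^2-\omega(\ell-2)$.

From the tabulated Bessel zeros, the differences $j_{\nu+1}^2-j_\nu^2$ for $\nu=1,\dots,7$ are $11.69$, $14.33$, $16.88$, $19.36$, $21.79$, $24.18$ and $26.55$. For $\nu\ge8$ they are at least $2\nu+1\ge17$, by comparing the centrifugal terms of the two Bessel operators. In the window (11), the lowest eigenspace of $H$ is thus

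$$\mathcal V=\{\varrho(r)P(z_1,z_2):\ P\text{ a homogeneous quadratic}\},$$

where $\varrho$ is a fixed radial function. Its eigenvalue is $-\delta$, with $\delta=R^2-j_3^2$. For small $\delta$, the operator $H$ is uniformly coercive in $H^1_0$ on $\mathcal V^\perp$.

Write $\psi=v+v^\perp$ with $v\in\mathcal V$. For fixed $v$, the functional $F$ is strictly convex and coercive in $v^\perp$, so it has a unique minimiser $v^\perp(v)$. By uniqueness, this map commutes with $U(2)$ and with global phases.

Since $H_0^1\subset L^4$ in four dimensions, the implicit function theorem shows that $v^\perp(v)$ is real analytic near zero and of order $\|v\|^3$. The reduced energy $\Gamma(v)=F[v+v^\perp(v)]$ is then analytic near zero, with

$$\Gamma(v)=-\delta\|v\|^2+\tfrac12\|v\|_4^4+O(\|v\|^6)$$

uniformly in small $\delta$. Hölder's inequality also gives $\Gamma(v)\ge-\delta\|v\|^2+\|v\|^4/K$ for all $v$. Minimisers therefore exist, and they satisfy $0<\|v\|^2\le K\delta$.

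By the Takagi factorisation of complex symmetric matrices, a $U(2)$ rotation brings any $v$ to the form

$$v=\tau\varrho(r)\big[z_1^2\cos(\tfrac\pi4+\sigma)+z_2^2\sin(\tfrac\pi4+\sigma)\big],\qquad\tau\ge0,\quad|\sigma|\le\tfrac\pi4 .$$

The average of $r_1^{2a}r_2^{2b}$ over the unit sphere is $a!\,b!/(a+b+1)!$. Hence $\|v\|$ is independent of $\sigma$, while the fourth power of the modulus of the bracket averages to $(2+\sin^22\sigma)/15$. This is the same energetics that selects the polar state of a spin-1 condensate [14].

Exchanging $z_1$ and $z_2$ shows that $\Gamma$ is even in $\sigma$. For some constant $\kappa>0$, we therefore have

$$\Gamma(\tau,\sigma)-\Gamma(\tau,0)=\kappa\tau^4\sin^22\sigma+O(\tau^6\sigma^2).$$

For small $\delta$, every minimiser has small $\tau$, and so has $\sigma=0$ exactly.

As $z_1^2+z_2^2=(z_1+iz_2)(z_1-iz_2)$, a further $U(2)$ rotation makes $v$ proportional to $\varrho\,z_1z_2$. The function $v^\perp(v)$ inherits its angular dependence, so $\psi=a(r_1,r_2)e^{i\Theta}$. Then $|a|e^{i\Theta}$ is also a minimiser, and by Appendix A it is the rescaled state $u^R$. Equality of the two energies forces the phase of $a$ to be constant, and a constant phase is itself a $U(2)$ rotation. The states $u^R(Uz)$ are thus exactly the minimisers of $F$ over all of $H_0^1$, and hence also at their own particle number.

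Finally, suppose that $\omega$ lies outside the closed window. At $\delta=0$, the operator $H$ then has a negative eigenvalue, with an eigenfunction of degree one or three that is orthogonal to $u^R$. The GPE gives $\|u^R\|_4^4\le\delta\|u^R\|^2$ in the rescaled variables, so $\|u^R\|_4\to0$ as $\delta\to0$. This eigenfunction therefore makes $Q^R$ negative for small $\delta$, which completes the proof of Result 3(a).
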